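# Pushdown Bernoulli factories compute exactly the Nash functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel and Peres asked whether every algebraic function f:(0,1)→(0,1) can be simulated by a pushdown automaton from tosses of a coin of unknown bias. We show that f can be simulated if and only if it is algebraic over ℚ and real analytic. The same characterisation holds for dice with any number of faces. For coins we also determine the simulable functions on an arbitrary set of biases. The constructions apply Bernstein coefficients to samples that the automaton produces by calling itself.

## 1. The problem and the results

A die with faces 0,…,s has an unknown law p in the open simplex

$$U=\{(p_1,\dots,p_s): p_i>0,\ p_0:=1-p_1-\dots-p_s>0\}.$$

For a coin, s=1 and U=(0,1).

We use the model of Mossel and Peres [MP]. A *pushdown automaton* has finitely many states, a finite stack alphabet, an initial state and a nonempty initial stack. At each step it reads one independent roll. As a function of the roll, the state and the top symbol, it changes state and replaces the top symbol by a possibly empty word. It halts when the stack is empty, and its final state determines an output bit.

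The automaton *simulates* f:D→(0,1) on D⊂U if, for each p∈D, it halts almost surely and outputs 1 with probability f(p). The simulation is *fast* if, for each p∈D, the halting time has a finite exponential moment.

### Previous results

Keane and O'Brien [KO] characterised the functions of a coin's bias that can be simulated without computational restrictions. Nacu and Peres [NP] showed that on closed intervals all analytic functions have fast unrestricted simulations.

Mossel and Peres [MP] proved the following for coins.

- A finite automaton can simulate f on D exactly when f is the restriction of a rational function over ℚ that maps (0,1) into (0,1).
- A function simulated on (0,1) by a pushdown automaton is algebraic over ℚ.
- Some irrational functions, such as √p, have pushdown simulations.

They left open whether every algebraic f:(0,1)→(0,1) has a pushdown simulation [MP, §3]. Further stack-based constructions appear in [FPS], and the test cases p^{1/3} and min(p,1−p) are raised in [Oc].

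For dice, Paes Leme and Schneider [PS] recently disproved the claim in [MP] that finite automata simulate all rational functions U→(0,1). I know of no earlier characterisation for pushdown automata, even for coins.

### New results

A *Nash function* on U will mean a real analytic f with P(p,f(p))≡0 for some nonzero P∈ℚ[p,Y].

**Theorem 1.** For any s≥1 and f:U→(0,1), the following are equivalent.

1. A pushdown automaton simulates f on U.
2. A pushdown automaton simulates f fast on U.
3. f is a Nash function.

Likewise, an output die with positive face probabilities f₁(p),…,f_r(p) can be simulated if and only if every f_i is Nash.

Thus the answer to the literal question is no: min(p,1−p) is continuous and algebraic but cannot be simulated. Failure of analyticity is the only obstruction. All powers p^r with r>0 rational, all algebraic constants in (0,1), and the counterexample of [PS] can be simulated.

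Let K be the field of real algebraic numbers. Call w∈K[t] *admissible* if

$$w(0)=0,\quad w(1)=1,\quad w'(0)>0,\quad w'(1)>0,\quad 0<w<1\ \text{ on }(0,1).$$

**Theorem 2.** Let D⊂(0,1) be nonempty. A pushdown automaton can simulate f:D→(0,1) on D if and only if there are an admissible w and a Nash function v:(0,1)→(0,1) such that

- for every p in the closure of D, the equation w(t)=p has exactly one root τ(p) in [0,1], and this root is simple;
- f(p)=v(τ(p)) for all p∈D.

The simulation can then be chosen fast.

**Corollary 3.** On an infinite set D⊂(0,1), a rational function over ℚ has a pushdown simulation if and only if it has a finite-automaton simulation. In particular, no pushdown automaton simulates 2p on an infinite set.

### The method

The starting point is the idea behind the proof of de Finetti's theorem by de Cooman, Quaeghebeur and Miranda [CQM]. A polynomial on a simplex corresponds, through its Bernstein coefficients, to a function of the count vector of an exchangeable sample. Lengthening the sample brings the range of the coefficients close to the range of the polynomial. Mossel and Peres use the related theorem of Pólya on the input tosses.

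We apply this correspondence to samples produced by *recursive calls of the automaton itself*. The automaton then solves a polynomial equation (Lemma 9). Longer samples cost more recursive calls, so the main work is to keep the recursion subcritical.

## 2. Preliminaries

### Programs

We describe automata by finitely many mutually recursive procedures, each with finite local memory. The stack stores the local memories and return addresses, and the state carries the returned value. A step that needs no roll discards one. An *f-coin* is a procedure that returns 1 with probability f(p). Fair coins are available by von Neumann's trick.

Replacing coin tosses in a fast program by fast subroutines gives a fast program. Indeed, given their outputs, the durations of the subroutine calls are independent. Their conditional moment generating functions tend to 1 at the origin.

We use two criteria for the number of calls to have an exponential moment.

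- **Subcriticality.** The calls form a Galton–Watson tree with bounded offspring and mean less than 1.
- **Early exit.** Any call that receives 1 from a recursive call returns 1 at once. Moreover, for some j and κ>0, whenever a call starts there is conditional probability at least κ that a 1 is returned before j further calls start. The number of calls then has a geometric tail.

### Facts from real algebra

"Semialgebraic" always means defined over K. Results over the real closed field K transfer to ℝ by the Tarski–Seidenberg principle.

A function on U is Nash if and only if it is analytic and semialgebraic. For the forward direction, note that off a hypersurface defined over ℚ, f is on each component a fixed-index real root of its minimal polynomial. Then take the closure of this part of the graph.

Put ω=p₀p₁⋯p_s, so that 0<ω≤1/4 on U. We use five standard results.

**(F1) Positivstellensatz** [St; BCR, §4.4]. Let W⊂ℝ^N be defined by finitely many equations and inequalities g_i≥0 over ℚ. If H∈ℚ[X] is positive on W, then Ht₁=1+t₂ on W. Here t₁ and t₂ are sums of terms g²∏_{i∈I}g_i with g∈ℚ[X].

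**(F2) Polynomial growth** [BCR, Prop. 2.6.2]. Every continuous semialgebraic φ:U→ℝ satisfies |φ|≤ω^{−N} for some N. (Apply the cited result on the graph of 1/ω, which is closed.) Hence a positive such φ satisfies φ≥ω^N for some N.

**(F3) Finiteness theorem** [BCR, Thm 2.7.2]. An open semialgebraic set is a finite union of sets {P₁>0,…,P_r>0} with P_j∈K[p].

**(F4) Artin–Mazur theorem** [BCR, Thm 8.4.4]. If f is Nash on U, there are a Nash map φ:U→ℝ^m with φ₁=f and a polynomial vector P∈K[p,Z₁,…,Z_m]^M such that

$$P(p,\varphi(p))=0,\qquad \operatorname{rank}\partial_ZP(p,\varphi(p))=m\qquad(p\in U).$$

The cited theorem lifts U diffeomorphically to an open subset of a nonsingular algebraic set, on which f becomes a polynomial g. To get our form, take generators of the ideal of that set, and add a coordinate Z₁ with the equation Z₁=g.

**(F5) Real closed fields** [EP, Thm 4.3.7]. An ordered field is real closed if it has a convex valuation ring that is henselian, with divisible value group and real closed residue field.

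## 3. Simulable functions are Nash

Fix an automaton. By adding one initial step, assume that its initial stack has a single symbol. Let T⊂U be the set of p for which it halts almost surely, and assume T≠∅.

Each step begins a *call*, whose *entrance* e is the current pair (state, top symbol). The call ends when the stack first becomes shorter than it was at the start of the call. The state at that moment is its *exit*. If the first step writes a word of length r, the call has r successive *children*, as long as the earlier ones end.

Let E be the set of entrances that occur with positive probability, and let S(e) be the set of possible exits from e. These sets do not depend on p∈U. For p∈T, every call with entrance in E ends almost surely.

Consider arrays x=(x_{e,q}) indexed by e∈E and q∈S(e). Define

$$\mathcal A=\Big\{x:\sum_q x_{e,q}=1\ \forall e\Big\},\qquad \mathcal A_0=\Big\{x:\sum_q x_{e,q}=0\ \forall e\Big\},\qquad \Pi=\{x\in\mathcal A:x\ge0\}.$$

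Let $x^*_{e,q}(p)>0$ be the probability that a call with entrance e exits at q. Then p∈T if and only if $x^*(p)\in\Pi$.

Suppose that at entrance e the roll b leads to state q₁ and writes γ₁⋯γ_r. Set

$$\Phi_{e,q}(p,x)=\sum_{b=0}^s p_b\sum\ \prod_{i=1}^r x_{(q_i,\gamma_i),\,q_{i+1}} .$$

The inner sum runs over sequences with q_{i+1}∈S(q_i,γ_i) and q_{r+1}=q. Summing over the exits of the children, from last to first, shows that Φ(p,·) preserves 𝒜.

The n-th iterate Φⁿ(p,0) records the calls that end without reaching depth n. Hence it increases to $x^*(p)$, which is therefore a fixed point. Write J(p,x)=∂_xΦ(p,x), and let spr denote spectral radius.

**Lemma 4.**

(a) For p∈U, every fixed point x∈Π of Φ(p,·) satisfies $x\ge x^*(p)>0$. For p∈T, the only such fixed point is $x^*(p)$.

(b) For p∈T, we have $\operatorname{spr}J(p,x^*(p))\le1$.

(c) For p∈T, the map $I-J(p,x^*(p))$ is invertible on 𝒜₀.

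(d) T is closed in U.

Parts (a), (b) and (d) use standard least-fixed-point arguments; compare [MP, EY]. The key point is (c), which holds even when the spectral radius equals 1.

*Proof.* (a) Monotonicity gives x≥Φⁿ(p,0) for all n. Two comparable points of Π are equal.

(b) For 0<z<1, let x_{e,q}(z)=𝔼_e[z^{duration}; exit q]. Then x(z)=zΦ(p,x(z)). Differentiating gives

$$x'(z)=x(z)/z+zJ(p,x(z))\,x'(z).$$

Both x(z) and x′(z) are strictly positive, so spr(zJ(p,x(z)))<1. Let z↑1.

(c) Write $J=J(p,x^*)$. Given any array v, put $h(c)=v_{e,q}/x^*_{e,q}$ for a call c with entrance e and exit q. Let M_n be the sum of h(c) over the calls at depth n below a given call. Then

$$(J^nv)_{e,q}=\mathbb E_e[M_n;\ \text{exit }q]. \tag{1}$$

To see this, expand Φⁿ_{e,q}(p,x) over the possible histories down to depth n. Each term has one x-factor for each call at depth n. At $x=x^*$ the term is the probability of that history. Differentiation in the direction v multiplies it by M_n. By the chain rule, the derivative of Φⁿ at $x^*$ is Jⁿ.

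Let N_{e,e′} be the expected number of children with entrance e′ of a call with entrance e. By the strong Markov property, Nⁿ gives the expected numbers of calls at depth n. Taking $v=x^*$ in (1) shows that the row sums of Nⁿ are $\sum_q(J^nx^*)_{e,q}$. By (b), spr N≤1.

Now suppose Jv=v with 0≠v∈𝒜₀. Let W be the set of entrances whose row of v is nonzero. In the directed graph of N, choose e∈W such that every element of W reachable from e lies in the strongly connected class C of e.

The block N_C is irreducible or zero, and its spectral radius is at most 1. By Perron–Frobenius, its powers are bounded. So, starting from e, the expected number of depth-n calls with entrance in W is bounded in n.

The calls at depth n occur one after another. Given the past at the start of such a call c, with entrance e′, the conditional mean of h(c) is ∑_q v_{e′,q}=0. Thus M_n is a sum of boundedly many martingale differences, and

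$$\mathbb E_eM_n^2=\mathbb E_e\sum_{c\text{ at depth }n}h(c)^2=O(1).$$

By (1) and Cauchy–Schwarz,

$$|v_{e,q}|\le\mathbb E_e|M_n|\le(\mathbb E_eM_n^2)^{1/2}\;\mathbb P_e(\text{depth }n\text{ is reached})^{1/2}\longrightarrow0 .$$

This contradicts e∈W. Since J preserves 𝒜₀, part (c) follows.

(d) Let p∈U be a limit of points of T. By compactness and (b), there is a fixed point x∈Π at p with spr J(p,x)≤1. By (a), $d=x-x^*(p)\ge0$. Suppose d≠0.

Draw an edge i→j between coordinates when x_j occurs in Φ_i. If i→j and d_j>0, then d_i>0. So there is a strongly connected class C such that d>0 on C and d=0 on every other class reachable from C.

Let J_C be the corresponding block of J(p,x). Convexity of $t\mapsto\Phi_i(p,x^*+td)$ gives d_C≤J_Cd_C. Pairing with a positive left Perron vector ℓ of J_C shows that spr J_C=1 and that equality holds in every coordinate.

Equality forces these convex functions to be affine. Hence each monomial of Φ_i, for i∈C, has degree at most 1 in the variables of C. Thus x_C=J_Cx_C+b, where b≥0 collects the monomials with no such variable. Pairing with ℓ gives b=0.

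Since x>0, every monomial of these Φ_i therefore contains a variable of C. Iteration from 0 gives $x^*_C=0$, a contradiction. So d=0 and p∈T. ∎

**Proof of Theorem 1, 1⇒3.** Here T=U. By (c), the analytic implicit function theorem applies to x−Φ(p,x), viewed as a map U×𝒜→𝒜₀. The local solution through $x^*(p)$ stays positive, so by (a) it equals $x^*$. Hence $x^*$ is analytic. By (a), its graph is semialgebraic. Finally, f is a sum of coordinates of $x^*$. ∎

## 4. Nash functions are simulable

Let 𝒮 be the set of functions U→(0,1) with a fast simulation on U. Define

$$\mathcal P=\Big\{\frac f{1-f}:f\in\mathcal S\Big\},\qquad \mathcal R=\mathcal P-\mathcal P .$$

By Section 3, all these functions are Nash. We will show that ℛ contains every Nash function, and that 𝒮={f∈ℛ: 0<f<1}.

### 4.1 Arithmetic of odds

**Lemma 5.** 𝒫 is closed under sums, products and quotients. It contains 𝒮 and the positive rationals. Given a₁,…,a_r∈𝒫, a fast program can choose i with probability proportional to a_i.

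*Proof.* A fair coin has odds 1, and complementing a coin inverts its odds. Take two coins with odds a and b.

- Toss both until they agree, and output the common value. This gives odds ab.
- Toss both until they are not both 1, and output their OR. This gives odds a+b.

For f∈𝒮, repeat the following until there is an output: with probability 1/2 output 0; otherwise toss an f-coin, and output 1 if it shows 1. This gives odds f.

For the last claim, use coins with odds a_i/(a_{i+1}+⋯+a_r) in turn. ∎

Thus ℛ is a ℚ-algebra containing p₀,…,p_s and 1/ω.

**Lemma 6.** If g∈ℛ and c∈𝒫, then √(g²+c)∈𝒫.

*Proof.* Write g=b₁−a₁ with a₁,b₁∈𝒫, and put

$$a=a_1+c+1,\qquad c'=\frac c{4a},\qquad b=b_1+c+\frac{4a_1+3c+4}{4a}.$$

These functions lie in 𝒫. They satisfy b+c′−a=g and 4ac′=c.

Define a procedure that chooses among three actions with weights c′, b and a respectively:

- return 1;
- return 0;
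- call itself, return 1 if the result is 1, and otherwise return the result of a second call.

It is fast by early exit. Its success probability y∈𝒮 satisfies

$$(a+b+c')y=c'+a(2y-y^2).$$

This says that c′/y−ay=g. Hence √(g²+c)=c′/y+ay∈𝒫. ∎

**Lemma 7.** 𝒫={h∈ℛ: h>0 on U}, and 𝒮={f∈ℛ: 0<f<1 on U}.

*Proof.* A positive h∈ℛ has the form (f−g)/((1−f)(1−g)) with f,g∈𝒮 and f>g. It suffices to show that f−g∈𝒫.

Take fast automata for f and g, with data (Φ,Π) and (Φ′,Π′) as in Section 3. Each of their exit probabilities is identically 1 or belongs to 𝒮. This is because a call that occurs with positive probability in a fast automaton is itself fast. So all exit probabilities lie in 𝒫.

Let W be the set of (p,z,x,x′) satisfying

$$p_0,\dots,p_s\ge0,\quad z\omega(p)=1,\quad x=\Phi(p,x)\in\Pi,\quad x'=\Phi'(p,x')\in\Pi'.$$

By Lemma 4(a), W is exactly the graph over U of 1/ω and the exit probabilities. So f−g is given by a linear form H that is positive on W. By (F1), Ht₁=1+t₂ on W, and therefore

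$$H=\frac{1+t_2+H^2t_1}{1+t_1+t_2}.$$

As functions on U, the numerator and denominator both have the form 1+∑u_jg_j² with u_j∈𝒫 and g_j∈ℛ. For c,u∈𝒫 and g∈ℛ, Lemma 6 gives c+ug²=u(c/u+g²)∈𝒫. By induction, the numerator and denominator lie in 𝒫, and so does H.

If f∈ℛ and 0<f<1, then f and 1−f lie in 𝒫. Hence f/(1−f)∈𝒫, which means f∈𝒮. ∎

Write a≍b if a/b lies between two positive constants on U.

**Lemma 8.** For a∈𝒫 and k≥1, there is b∈𝒫 with b^k≍a.

*Proof.* The set of k for which this holds for all a is closed under products and divisors. It contains 2 by Lemma 6. Every odd number divides some 2^m−1 with m≥2, so it suffices to treat k=2^m−1. Since every element of 𝒫 is a quotient of elements of 𝒮, we may assume a∈𝒮.

Define procedures R₀,…,R_m as follows.

- R₀ tosses an a-coin and returns 0 if it shows 0. Otherwise, with equal probabilities, it returns a fresh a-toss or the result of R_m.
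- For j≥1, with probability 1/2, R_j returns the result of R_{j−1}. Otherwise it calls R_j, returns 1 if the result is 1, and else returns the result of a second call of R_j.

Early exit applies with κ=2^{−m−1}a². The success probabilities satisfy

$$y_0=\tfrac12a(a+y_m),\qquad y_j=\tfrac12y_{j-1}+\tfrac12(2y_j-y_j^2).$$

So y_j²=y_{j−1}, and y=y_m∈𝒮 satisfies y^{k+1}=a(a+y)/2.

If y<a, this would give y^{k+1}>y², which is impossible. Hence y≥a, and so a/2≤y^k≤a. ∎

### 4.2 Bernstein recursion

For k∈{0,…,n}^m, let

$$B_k(y)=\prod_{j=1}^m\binom n{k_j}y_j^{k_j}(1-y_j)^{n-k_j}.$$

**Lemma 9.** Let λ, u_i, r_{i,k}∈𝒮, and put

$$G_i(p,y)=(1-\lambda)u_i+\lambda\sum_k r_{i,k}B_k(y),\qquad 1\le i\le m .$$

On D={p: mnλ(p)<1}, the map G(p,·) has a unique fixed point in [0,1]^m. Each coordinate of this point lies in (0,1) and has a fast simulation on D.

*Proof.* Procedure i tosses a λ-coin. On 0, it returns a u_i-toss. On 1, it calls each of the m procedures n times, records the count vector k of successes, and returns an r_{i,k}-toss.

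The calls form a Galton–Watson tree with mean mnλ<1. The vector of success probabilities is therefore a fixed point of G(p,·), and it lies in (0,1)^m.

A Bernstein sum with coefficients in [0,1] has partial derivatives bounded by n. So G(p,·) is a contraction in the maximum norm, and the fixed point is unique. ∎

Given m,d≥1, let A be the number of multi-indices α∈ℕ^m with 1≤|α|≤d. Put

$$\eta=\eta(m,d)=\frac1{16mdA}.$$

Call a polynomial map G_i(Y)=∑_{|α|≤d} b_{i,α}Y^α *flat* if

$$\tfrac14\le b_{i,0}\le\tfrac34,\qquad |b_{i,\alpha}|\le\eta\quad(\alpha\ne0).$$

A flat map sends [0,1]^m into itself, with Lipschitz constant at most 1/2 in the maximum norm.

**Lemma 10.** Suppose the coefficients of G lie in ℛ, and G is flat at every p∈U. Then the coordinates of its fixed point in [0,1]^m lie in 𝒮.

*Proof.* Take n=d. We have Y^α=∑_k c_{α,k}B_k(Y), where

$$c_{\alpha,k}=\prod_j\binom{k_j}{\alpha_j}\Big/\binom n{\alpha_j}\in[0,1].$$

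These are the probabilities for sampling without replacement, as in [CQM]. Set

$$\lambda=\frac1{2md},\qquad u_i=b_{i,0},\qquad r_{i,k}=b_{i,0}+\lambda^{-1}\sum_{\alpha\ne0}c_{\alpha,k}b_{i,\alpha}.$$

Then 1/8≤r_{i,k}≤7/8. By Lemma 7 these functions lie in 𝒮, so Lemma 9 applies. ∎

**Lemma 11.** Let r be a simple real root of P∈ℝ[Y], with deg P≤d, and let η=η(1,d). There are rationals q, δ>0 and μ≠0 such that (r−q)/δ∈[0,1] and the polynomial

$$Y-\mu P(q+\delta Y)$$

has constant coefficient in (1/3,2/3) and all other coefficients in (−η/2,η/2). Consequently, K⊂ℛ.

*Proof.* Let δ→0, with q=r−δ/2+o(δ) and μ=(1+o(1))/(δP′(r)). The displayed polynomial tends coefficientwise to the constant 1/2.

For r∈K, take P to be its minimal polynomial. Lemma 10 gives (r−q)/δ∈𝒮, so r∈ℛ. ∎

### 4.3 Approximation near the boundary

Let 𝒞 be the ring of continuous semialgebraic functions on U. The next statement is an analogue for ℛ of Efroymson's approximation theorem [BCR, §8.8]. The tolerance may tend to zero at the boundary of U.

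**Proposition 12.** For φ,ε∈𝒞 with ε>0, there is g∈ℛ with |φ−g|<ε on U.

*Proof.* Let ℬ be the set of φ∈𝒞 that can be approximated in this way for every positive ε∈𝒞. We must show that ℬ=𝒞.

**Step 1: closure properties.** Since tolerances range over all positive elements of 𝒞, the set ℬ is a ring. It contains K[p]. By Lemma 7, it is closed under inverses of positive functions.

By Lemma 6 and the bound 0≤√(g²+ω^{2N})−|g|≤ω^N, together with (F2), ℬ is closed under absolute values. Hence it is closed under max and min.

Suppose b₀,…,b_d∈ℬ satisfy

$$\tfrac13\le b_0\le\tfrac23,\qquad |b_j|\le\eta(1,d)/2\quad(j\ge1). \tag{2}$$

Then the fixed point in [0,1] of ∑b_jY^j belongs to ℬ. Indeed, close approximations b_j′∈ℛ define a flat map. Its fixed point lies in ℛ by Lemma 10, and differs from the original one by at most 2∑|b_j−b_j′|.

**Step 2: residue fields.** Fix a maximal ideal 𝔪 of 𝒞. Put L=𝒞/𝔪, and denote images in L by bars.

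Since (φ−|φ|)(φ+|φ|)=0, each element of L is a square or the negative of a square. Sums of squares are squares. Also −1 is not a square, because 1+φ² is a unit of 𝒞. Thus L is an ordered field, and the quotient map preserves ≤, absolute values, max and min.

We claim that L is algebraic over $K(\bar p)$. Let I=𝔪∩K[p], which is a prime ideal. Let g be the sum of the squares of generators of I, and let Z={p∈U: g(p)=0}.

Every χ∈𝒞 that vanishes on Z lies in 𝔪. Otherwise 1−uχ∈𝔪 for some u, and (1−uχ)²+g would be a nowhere vanishing element of 𝔪.

Now take φ∈𝒞. Its graph is described by the signs of finitely many polynomials in K[p,Y]. Those in I[Y] vanish identically over Z. Let P be the product of the others, so that P∉I[Y]. For p∈Z we have P(p,φ(p))=0, since otherwise the fibre of the graph over p would contain an interval. Hence P(p,φ)∈𝔪. This gives a nonzero polynomial equation for $\bar\varphi$, proving the claim.

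**Step 3: ℬ maps onto L.** Let L′ be the image of ℬ. Suppose φ∈ℬ and $\bar\varphi>0$. Applying (F2) to a representative of $1/\bar\varphi$ gives $\bar\varphi\ge\bar\omega^N$ for some N. So $\bar\varphi$ is the image of the positive function max(φ,ω^N)∈ℬ. It follows that L′ is a field.

Let 𝒪⊂L′ be the convex valuation ring of elements bounded in absolute value by integers. Its residue map is the standard part st:𝒪→ℝ.

A positive function in ℬ is within a factor 2 of a positive element of ℛ. By Lemmas 7 and 8, the value group of 𝒪 is divisible.

Let P∈𝒪[Y] have degree d, and suppose that st P has a simple root r∈ℝ. Choose q, δ, μ by Lemma 11, applied to st P. The coefficients of Y−μP(q+δY) then satisfy (2) in L′. Lift them to ℬ, and truncate with max and min so that (2) holds on all of U. This does not change their images.

By Step 1, the fixed point y of the lifted polynomial lies in ℬ. Then $q+\delta\bar y\in\mathcal O$ is a root of P. Moreover, $\operatorname{st}\bar y$ is a fixed point in [0,1] of the flat real polynomial Y−μ(st P)(q+δY). By uniqueness it equals (r−q)/δ. So P has a root in 𝒪 with standard part r.

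This shows that 𝒪 is henselian. Applied to lifts of minimal polynomials, it also shows that the residue field is algebraically closed in ℝ, and hence real closed. By (F5), L′ is real closed. Since L is an ordered algebraic extension of L′, we get L=L′.

**Step 4: gluing.** Fix φ,ε∈𝒞 with ε>0. For each maximal ideal 𝔪, Step 3 gives g∈ℬ with φ−g∈𝔪. The function max(ε−|φ−g|,0) has image $\bar\varepsilon\ne0$, so it is not in 𝔪.

These functions therefore generate the unit ideal, and finitely many of them suffice. Thus finitely many sets U_i={|φ−g_i|<ε}, with g_i∈ℬ, cover U.

By (F3), there is θ_i≥0 in ℬ that is positive exactly on U_i: take a sum of products of functions max(P,0) with P∈K[p]. Then

$$g=\frac{\sum_i\theta_ig_i}{\sum_i\theta_i}\in\mathcal B\qquad\text{and}\qquad|\varphi-g|<\varepsilon .$$

Since ε was arbitrary, φ∈ℬ. ∎

### 4.4 From approximation to exact simulation

**Proof of Theorem 1, 3⇒2.** Take φ and P from (F4). Let d≥1 bound the degree of P in Z, and take A and η as in Section 4.2.

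Let σ(p)>0 be the least singular value of ∂_ZP(p,φ(p)); it belongs to 𝒞. Put Λ=C(1+|φ|)^d. For a large integer C, the following bounds hold whenever |q−φ(p)|_∞≤δ≤1:

$$\|\partial_ZP(p,q)-\partial_ZP(p,\varphi(p))\|\le\Lambda\delta,\qquad |\partial_Z^\alpha P(p,q)|/\alpha!\le\Lambda .$$

By (F2), choose δ=ω^N with 2Λδ/σ≤η on U. By Proposition 12, choose q∈ℛ^m with |q_i−(φ_i−δ/2)|<δ/6. Then

$$y:=(\varphi-q)/\delta\in(1/3,2/3)^m .$$

The matrix B=∂_ZP(p,q) has least singular value at least σ/2. Its left inverse B⁺=(BᵀB)^{−1}Bᵀ has norm at most 2/σ. The entries of B⁺ lie in ℛ, because the positive function det(BᵀB) is invertible in ℛ by Lemma 7.

Consider the rescaled Newton map

$$G(Y)=Y-\delta^{-1}B^+P(p,q+\delta Y)=\sum_{|\alpha|\le d}b_\alpha Y^\alpha .$$

Its coefficients lie in ℛ, and its linear part vanishes. For |α|≥2 we have |b_α|≤2Λδ/σ≤η. Since G(y)=y, each coordinate of b₀ is within Aη≤1/16 of the corresponding coordinate of y. So G is flat.

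By Lemma 10, y₁∈𝒮. Hence f=q₁+δy₁∈ℛ, and Lemma 7 gives f∈𝒮.

The implication 2⇒1 is trivial. For output dice, necessity follows by considering one face at a time, and sufficiency follows from Lemma 5. ∎

## 5. Arbitrary sets of biases

Throughout this section s=1.

### 5.1 Necessity in Theorem 2

Suppose an automaton simulates f on D. We use the notation of Section 3. By Lemma 4(d), T contains the closure of D in (0,1). Fix p°∈D.

**The curve of fixed points.** Lemma 4(c) gives an analytic semialgebraic branch of fixed points in 𝒜 through $(p^\circ,x^*(p^\circ))$. Its complex Zariski closure X is an irreducible curve defined over K, and it satisfies x=Φ(p,x). Let

$$(\pi,\chi):\widetilde X\to X$$

be its normalisation, where π is the p-coordinate and χ is the x-coordinate. The curve $\widetilde X$ is smooth and defined over K, and this map is proper.

Suppose p∈T and $(p,x^*(p))\in X$. By Lemma 4(c) and the complex implicit function theorem, X is a smooth graph over the p-coordinate near this point. So exactly one point of $\widetilde X$ lies above it. That point is real, and dπ≠0 there.

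Let z° be this point for p°. Let Γ be the connected component of $\{z\in\widetilde X(\mathbb R):0<\pi(z)<1\}$ that contains z°.

The set of z∈Γ with χ(z)∈Π is closed and nonempty. It is also open, because fixed points in Π are strictly positive by Lemma 4(a). Hence χ(Γ)⊂Π, and all coordinates of χ are positive on Γ. Two facts follow.

- The map π:Γ→(0,1) is proper, since Π is compact.
- Above each p∈T there is at most one point of Γ. At such a point, $\chi=x^*(p)$ and dπ≠0.

In particular, removing z° disconnects Γ into the sets {π<p°} and {π>p°}. So the connected one-dimensional manifold Γ is an open arc. By properness, π tends to 0 at one end and to 1 at the other. Orient Γ from the first end to the second.

**A polynomial model for π.** Let z₁,…,z_k be the critical points of π on Γ, in order. They are finite in number and algebraic. Let m_i be the order of vanishing of dπ at z_i, and put a_i=π(z_i)∈K. Set

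$$a_0=0,\qquad a_{k+1}=1,\qquad c_i=\frac i{k+1},\qquad \Omega(t)=\prod_{i=1}^k(c_i-t)^{m_i}.$$

On (c_i,c_{i+1}), the polynomial Ω has the sign of a_{i+1}−a_i. So there is a positive continuous h on [0,1] with

$$\int_{c_i}^{c_{i+1}}h\,\Omega\,dt=a_{i+1}-a_i\qquad(0\le i\le k). \tag{3}$$

For instance, take a small constant plus one bump in each interval.

We can take h∈K[t]. The k+1 functionals in (3) are linearly independent on polynomials and take rational values on ℚ[t], so they have dual polynomials in ℚ[t]. Approximate h uniformly by a rational polynomial, and correct the small errors in (3), which lie in K, using the dual polynomials. The result is still positive.

Now w(t)=∫₀ᵗhΩ is admissible. Matching the monotone pieces of w and π gives a homeomorphism β:(0,1)→Γ with π∘β=w.

The map β is an analytic diffeomorphism. This is clear away from the c_i. Near c_i and z_i there are increasing analytic local coordinates ξ and ζ with

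$$w=a_i\pm\xi^{m_i+1},\qquad\pi=a_i\pm\zeta^{m_i+1},$$

and the two signs agree. There β=ζ^{−1}∘ξ.

Let v(t) be the sum of those coordinates of χ(β(t)) that correspond to the initial entrance and output 1. Then v is analytic, and it is algebraic over K(w(t)). So v is Nash. Both outputs are possible and χ is strictly positive, so 0<v<1.

For p∈T, the equation w(t)=p has exactly one root τ(p). It is simple, and v(τ(p)) is the output probability. For p=0 and p=1, uniqueness and simplicity follow from admissibility. ∎

### 5.2 Sufficiency in Theorem 2

We need a quantitative form of degree elevation. Norms in this subsection are supremum norms on [0,1].

**Lemma 13.** If deg h≤d and n≥d⁴, then the degree-n Bernstein coefficients of h have absolute value at most 2‖h‖.

*Proof.* The Bernstein operator 𝔅_n preserves the space of polynomials of degree at most d. On this space, Taylor's theorem and Markov's inequality give

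$$\|\mathfrak B_ng-g\|\le\frac{\|g''\|}{8n}\le\frac{4d^4}{8n}\|g\|\le\tfrac12\|g\|.$$

So 𝔅_n is invertible there, and its inverse has norm at most 2. The Bernstein coefficients of h are the numbers $(\mathfrak B_n^{-1}h)(i/n)$. ∎

Let w and v be as in Theorem 2, and let $\overline D$ be the closure of D in [0,1]. By Theorem 1 and composition, it suffices to simulate τ fast on D.

The function τ is continuous on $\overline D$, since its graph is compact. For $p\in\overline D$, the polynomial

$$H_p(t)=\frac{w(t)-p}{t-\tau(p)}$$

is positive on [0,1]. By compactness, 0<c≤H_p≤C for constants c and C.

Let ℓ=deg w. For an integer k≥2, put d=kℓ, n=d⁴ and ρ=1/(4n). Fix k so large that

$$2(1-c/C)^k<\rho/n. \tag{4}$$

This is possible because the left side decays exponentially in k, and the right side only polynomially.

For a real polynomial Q of degree at most d−ℓ, let g₀,…,g_n be the degree-n Bernstein coefficients of

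$$G(t)=t+(p-w(t))\,Q(t).$$

For p∈[0,1], let 𝒰(p) be the set of Q satisfying the following conditions.

1. Q(0)>0 and Q(1)>0.
2. g_i>0 for i≥1, and g_i<1 for i≤n−1.
3. If $p\in\overline D$, then max g_i−min g_i<1/(2n).

**Each 𝒰(p) is nonempty.** If $p\notin\overline D$, a small positive constant works, since the coefficients of t are i/n.

If $p\in\overline D$, put θ=1−H_p/C and

$$Q=\frac{1-\rho}{C}\,(1+\theta+\dots+\theta^{k-1}).$$

This polynomial is positive on [0,1], and

$$G(t)=\rho t+(1-\rho)\tau+(1-\rho)(t-\tau)\theta(t)^k .$$

By Lemma 13 and (4),

$$|g_i-\rho i/n-(1-\rho)\tau|<\rho/n .$$

This gives conditions 2 and 3.

**A polynomial selection.** Each 𝒰(p) is convex. Since $\overline D$ is closed, any element of 𝒰(p) belongs to 𝒰(p′) for all p′ near p. A partition of unity therefore gives a continuous choice Q_p∈𝒰(p).

By compactness, the strict inequalities hold with a uniform margin. By Weierstrass approximation, we may take Q_p(t)∈ℚ[p,t].

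Now g_i∈K[p]. Moreover, g₀=pQ_p(0) and 1−g_n=(1−p)Q_p(1). So 0<g_i<1 on (0,1) for every i.

**The recursion.** For a large integer N, define Nash functions on (0,1) by

$$a=\Big(\sum_i g_i^{-N}\Big)^{-1/N},\qquad b=\Big(\sum_i(1-g_i)^{-N}\Big)^{-1/N},\qquad\lambda=1-a-b .$$

With κ=(n+1)^{−1/N}, we have

$$\kappa\min_i g_i\le a<\min_i g_i,\qquad \kappa\min_i(1-g_i)\le b<\min_i(1-g_i).$$

Hence 0<λ<1. If N is large, condition 3 gives λ≤1−κ+1/(2n)<1/n on D.

By Theorem 1, the functions λ, u=a/(a+b) and r_i=(g_i−a)/λ belong to 𝒮. They satisfy

$$G=(1-\lambda)u+\lambda\sum_i r_iB_i .$$

Since G(τ(p))=τ(p), Lemma 9 gives a fast simulation of τ on D. This proves Theorem 2. ∎

### 5.3 Proof of Corollary 3

Let F=F₁/F₂, in lowest terms, have a pushdown simulation on an infinite set D. With w and v from Theorem 2, the Nash function F₂(w)v−F₁(w) has infinitely many zeros. Being semialgebraic, it vanishes on an interval. Being analytic, it then vanishes identically.

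Since w maps (0,1) onto (0,1), the function F has no pole in (0,1) and satisfies 0<F<1 there. By [MP, Thm 1.1], a finite automaton simulates F. The converse is immediate. ∎

The polynomial w cannot be dropped from Theorem 2. Take

$$w(t)=\tfrac12-(t-\tfrac12)+8(t-\tfrac12)^3 .$$

Its critical values lie in (1/3,2/3), so its inverse can be simulated on (0,1/3]∪[2/3,1). This inverse has no analytic extension to (0,1), because w is not monotone.
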